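\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{pbm}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title[Stability constants of free persistence modules]{Sharp convex stability and bottleneck lower bounds for free multiparameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bjerkevik proved that the generators of two $\delta$-interleaved free $n$-parameter persistence modules can be matched within distance $(n-1)\delta$. We show that, over every field, no constant smaller than $\lfloor n/2\rfloor$ is possible, so that his theorem is optimal up to a factor of two. We also show that the constant drops to $n/2$ when one compares the numbers of generators in convex regions, and that this value is optimal for every even~$n$. Our examples are built two parameters at a time, from an explicit infinite matrix whose entries are binomial coefficients.
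\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Context}
In one parameter, the barcodes of two $\delta$-interleaved persistence modules can be matched within distance~$\delta$~\cite{CCGGO,BL}. In several parameters, such statements are available only for special classes of modules, and their constants depend on the number of parameters. The basic class is that of the finitely generated \emph{free} modules
\[
M\cong\bigoplus_{x\in X}\field_{\gr(x)^+},\qquad\text{where } p^+=\{q\in\R^n\mid q\geq p\}.
\]
Such a module is determined by the multiset of the grades $\gr(x)\in\R^n$ of its generators. The \emph{bottleneck distance} $d_B$ between two of them is the optimal matching distance between these multisets, in the supremum norm.

\begin{theorem}[{\cite{Bjerkevik}}]\label{thm:bjerkevik}
Let $n\geq2$. If two finitely generated free modules $M$ and $N$ over $\R^n$ are $\delta$-interleaved, then $d_B(M,N)\leq(n-1)\delta$.
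\end{theorem}

This result matters for arbitrary modules as well, through their resolutions. It is the main input in the stability theorem for multigraded Betti numbers~\cite{OS}, and its analogue for hook modules plays the same role for rank decompositions~\cite{BOOS}. Bjerkevik leaves open whether the dimension-dependent constants given by his method can be improved. For free modules, the question is the following.

\begin{pbm}\label{pbm:constant}
Let $c_n$ be the smallest constant that can replace $n-1$ in Theorem~\ref{thm:bjerkevik}. How does $c_n$ grow with~$n$?
\end{pbm}

It is known that $c_2=1$ and $c_4=3$. The second value comes from an example with three summands on each side~\cite[Example~5.2]{Bjerkevik}, where rectangles in the plane are read as generators in~$\R^4$. We know of no published lower bound larger than~$3$, for any~$n$.

\subsection{Our contributions}
For a free module $M$ and a subset $C\subseteq\R^n$, let $\beta_M(C)$ be the number of generators of $M$ with grade in~$C$. Let $C^{\leq r}$ (resp.\ $C^{<r}$) be the set of points at distance at most $r$ (resp.\ less than~$r$) from~$C$. By Hall's marriage theorem, Theorem~\ref{thm:bjerkevik} is equivalent to the inequalities $\beta_M(C)\leq\beta_N(C^{\leq(n-1)\delta})$ for all subsets~$C$. Our main result is a lower bound, valid over every field, for the thickening that these inequalities require.

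\begin{theorem}\label{thm:lower}
Let $n\geq2$ and $\delta>1/\lfloor n/2\rfloor$. There exist $\delta$-interleaved finitely generated free modules $M$ and $N$ over $\R^n$, and a convex polytope $C\subset\R^n$, such that
\[
\beta_M(C)>\beta_N(C^{<1}).
\]
In particular $d_B(M,N)\geq1$, and therefore $\lfloor n/2\rfloor\leq c_n\leq n-1$.
\end{theorem}

Our second result is a stability theorem showing that, in an even number of parameters, these examples are extremal.

\begin{theorem}\label{thm:upper}
Let $n\geq2$. If two finitely generated free modules $M$ and $N$ over $\R^n$ are $\delta$-interleaved, then every convex set $C\subseteq\R^n$ satisfies
\[
\beta_M(C)\leq\beta_N\big(C^{\leq n\delta/2}\big).
\]
When $n$ is even, $n/2$ cannot be replaced by a smaller constant.
\end{theorem}

Thus the growth in Problem~\ref{pbm:constant} is linear, and for convex regions the optimal constant is exactly $n/2$ in every even dimension. We do not determine $c_n$ itself, for which a gap of a factor of two remains. Theorem~\ref{thm:upper} shows that any lower bound above $n/2$ has to come from non-convex regions, and the value $c_4=3$ shows that these can make a difference.

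The lower bound passes to the two stability theorems mentioned above. A \emph{hook module} is an interval module with support $p^+\setminus q^+$ for some $p<q$. Direct sums of hook modules satisfy $d_B\leq(2n-1)\,d_I$, where $d_I$ is the interleaving distance~\cite{BOOS}.

\begin{cor}\label{cor:other}
Let $n\geq2$ and $c\geq0$.
\begin{enumerate}
\item If the signed bottleneck dissimilarity of~\cite{OS} between the multigraded Betti numbers of finitely presented modules over $\R^n$ is always at most $c\,d_I$, then $c\geq\lfloor n/2\rfloor$.
\item If $d_B\leq c\,d_I$ for all finite direct sums of hook modules over $\R^n$, then $c\geq n$.
\end{enumerate}
\end{cor}

\subsection{Related work}
The closest work is~\cite{Bjerkevik}. We take from it, and from~\cite{BBK}, the description of interleavings as pairs of inverse matrices with prescribed zeros. Our proof of the inequality in Theorem~\ref{thm:upper} combines Bjerkevik's triangularity argument with a separating hyperplane. In other directions, Ali and Needham~\cite{AN} show that the bottleneck distance between rectangle-decomposable modules is the intrinsic metric induced by~$d_I$, and Ali, Needham, Stefanou and Zhou~\cite{ANSZ} study stability for the Hausdorff distance, which ignores multiplicities. Stability bounds in terms of the pointwise dimension are considered in~\cite{Bjerkevik2,Nehme}.

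Our construction borrows two ideas from the theory of matrix factorizations~\cite{Eisenbud}. One is the passage from an identity modulo a regular sequence to an exact identity on a larger module, in the spirit of the higher homotopies of~\cite{Shamash,Eisenbud}. The other is the tensor product of factorizations~\cite{Knorrer,Yoshino}. We write out the formulas we need, so no knowledge of this theory is assumed.

\section{Background}\label{sec:background}
We fix a field $\field$. The space $\R^n$ carries the product order and the supremum norm. We write $\one=(1,\ldots,1)$, and for $q\in\R^n$ we write $\Sigma(q)=\sum_iq_i$ and $\mu(q)=\max_iq_i$.

\subsection{Persistence modules and interleavings}
A \emph{persistence module} over $\R^n$ is a functor $M$ from $\R^n$ to $\field$-vector spaces. For $\delta\geq0$, the module $M[\delta]$ is given by $M[\delta](q)=M(q+\delta\one)$. A \emph{$\delta$-interleaving} between $M$ and $N$ is a pair of morphisms $M\to N[\delta]$ and $N\to M[\delta]$ whose composites $M\to M[2\delta]$ and $N\to N[2\delta]$ are the structure maps. The distance $d_I(M,N)$ is the infimum of the $\delta$ for which such a pair exists.

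\subsection{Graded sets and shifts}
A \emph{graded set} in $\R^n$ is a set $X$, possibly infinite, with a map $\gr\colon X\to\R^n$. We write $\field X$ for the vector space with basis~$X$. Given a linear map $A\colon\field X\to\field Y$, we write $A_{y,x}$ for the coefficient of $y$ in~$Ax$. We say that $A$ \emph{has shift} $u\in\R^n$ if
\[
A_{y,x}\neq0\quad\Longrightarrow\quad\gr(y)-\gr(x)\leq u.
\]
Shifts add under composition. A map that has shifts $u$ and $u'$ also has their coordinatewise minimum as a shift. For $\delta\in\R$, shift $\delta$ means shift $\delta\one$.

\subsection{Free modules}
A graded set $X$ defines the free module $F(X)$, whose value at $q$ is the subspace of $\field X$ spanned by the elements of grade at most~$q$. The morphisms $F(X)\to F(Y)[\delta]$ are the linear maps $\field X\to\field Y$ of shift~$\delta$. As the structure maps of free modules are inclusions, a $\delta$-interleaving between $F(X)$ and $F(Y)$ is the same as an isomorphism $A\colon\field X\to\field Y$ such that both $A$ and $A^{-1}$ have shift~$\delta$. For finite $X$ and $Y$ of the same size,
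\[
d_B(F(X),F(Y))=\min_{\pi}\,\max_{x\in X}\,\|\gr(x)-\gr(\pi(x))\|,
\]
where $\pi$ ranges over the bijections $X\to Y$.

\section{Involutions and layered sets}\label{sec:involutions}

It is convenient to place both sides of an interleaving in a single vector space. From now on, a graded set $E$ may come with a partition $E=E_0\sqcup E_1$ into \emph{even} and \emph{odd} elements. An endomorphism of $\field E$ is \emph{even} if it preserves $\field E_0$ and $\field E_1$, and \emph{odd} if it maps each of them into the other.

\begin{defi}
A \emph{$\delta$-involution} on $E$ is an odd endomorphism $D$ of $\field E$ that has shift $\delta$ and satisfies $D^2=\id$.
\end{defi}

A $\delta$-involution is thus a $\delta$-interleaving between $F(E_0)$ and $F(E_1)$. We will construct involutions on infinite sets of the following kind.

\begin{defi}\label{def:periodic}
A graded set $E=E_0\sqcup E_1$ in $\R^n$ is \emph{periodic} if $E=B\times\Z^d$ for a finite set $B$ and some $d\geq0$, the parity of $(b,\nu)$ depends only on~$b$, and
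\[
\gr(b,\nu)=\gr(b,0)+\nu_1\tau_1+\cdots+\nu_d\tau_d.
\]
Here the \emph{periods} $\tau_1,\ldots,\tau_d$ are required to be linearly independent, and to lie in the kernel of a linear form whose coefficients are all positive. We call $B\times\{0\}$ the \emph{motif} of~$E$.
\end{defi}

Periodicity concerns only grades and parities. The matrices we consider on periodic sets need not be periodic.

For $q\in\R^{2m}$ and $1\leq k\leq m$, we call $h_k(q)=q_{2k-1}-q_{2k}$ the $k$-th \emph{height} of~$q$. Let $\Delta_m\subset\R^{2m}$ be the linear subspace on which all heights vanish.

\begin{defi}\label{def:layered}
A periodic set in $\R^{2m}$ is \emph{layered} if its periods lie in $\Delta_m$ and all heights of all its grades belong to $\{0,2\}$. An element is \emph{flat} if its grade lies in~$\Delta_m$. The \emph{excess} of a layered set is the number of even flat elements in its motif, minus the number of odd ones.
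\end{defi}

In a layered set, every element that is not flat has its grade at distance at least~$1$ from~$\Delta_m$.

\begin{ex}\label{ex:base}
Take one even element of grade $(0,0)$ and one odd element of grade $(1,-1)$, with $d=0$. This is a layered set of excess $1$ in $\R^2$, and exchanging the two elements is a $1$-involution.
\end{ex}

Theorem~\ref{thm:lower} will follow from the next statement, which says that each further pair of parameters allows the shift to be decreased.

\begin{theorem}\label{thm:layered}
For every $m\geq1$ and $\delta>1/m$, there is a layered set of excess $1$ in $\R^{2m}$ that carries a $\delta$-involution.
\end{theorem}

\begin{rk}\label{rk:trace}
In characteristic zero, no finite set can have this property when $\delta<1$. Indeed, if $D_{e,e'}D_{e',e}\neq0$, then the grades of $e$ and $e'$ are within~$\delta$, so $e$ is flat exactly when $e'$ is. Summing the equalities $(D^2)_{e,e}=1$ over the even flat elements, and then over the odd ones, shows that the excess is zero in~$\field$. Our infinite matrices avoid this obstruction because their entries grow along the periods.
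\end{rk}

\subsection*{Outline of the proof}
The lower bound is proved in three steps. In Step~1 (Section~\ref{sec:plane}) we construct a periodic set in the plane that has more even than odd elements in its motif, together with an odd map $D$ such that $D^2$ is the identity up to two error terms. One of them moves far down the first axis, and the other far down the second axis.

In Step~2 (Section~\ref{sec:induction}) we remove both errors. The first is absorbed by a second copy of the set, which we place at height~$2$ after doubling the first axis. The second is absorbed by a tensor product with an involution in $2m$ parameters, the second axis becoming the direction $\one$ of~$\R^{2m}$. This proves Theorem~\ref{thm:layered} by induction on~$m$.

In Step~3 (Section~\ref{sec:finite}) we count the flat elements in a large polytope and pass to finitely generated modules. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

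\section{Preliminaries}\label{sec:prelim}
We need two general lemmas on interleavings of free modules. The first one replaces infinite graded sets by finite ones, with no loss in the shift.

\begin{lem}\label{lem:finite}
Let $X$ and $Y$ be graded sets in $\R^n$ such that $F(X)$ and $F(Y)$ are $\delta$-interleaved. Assume that, for every $\rho\in\R$, only finitely many of their elements have grade in $\{\mu\leq\rho\}$. Then, for every~$\rho$, there are finite graded sets $X'$ and $Y'$ such that $F(X')$ and $F(Y')$ are $\delta$-interleaved, and whose multisets of grades agree with those of $X$ and $Y$ respectively on $\{\mu\leq\rho\}$.
\end{lem}

\begin{proof}
Choose $R>\max(\rho,0)$ such that $\mu(q)-\min_iq_i\leq R$ for each of the finitely many grades $q$ with $\mu(q)\leq\rho$. Define $\theta\colon\R^n\to\R^n$ by
\[
\theta(q)_i=\min\big(R,\ \max(q_i,\ \mu(q)-R)\big).
\]
This map is order preserving, and $\theta(q+\delta\one)\leq\theta(q)+\delta\one$. Maps of shift $\delta$ therefore keep this shift when every grade $q$ is replaced by~$\theta(q)$. The map $\theta$ fixes the grades in $\{\mu\leq\rho\}$, and it brings no other grade into this region because $\mu(\theta(q))=\min(R,\mu(q))$. Moreover, $\theta(q)=R\one$ as soon as $\mu(q)\geq2R$. So we may assume that all grades are at most $R\one$, and that the sets $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$ of elements of grade different from $R\one$ are finite.

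Identify $\field X$ with $\field Y$ through the interleaving, and let $Z$ be the span of $X^\circ\cup Y^\circ$. Extend $X^\circ$ to a basis $X'$ of $Z$, extend $Y^\circ$ to a basis $Y'$ of~$Z$, and give all new basis vectors the grade~$R\one$. We check that the change of basis from $X'$ to $Y'$ has shift~$\delta$. Let $x\in X'$. If $\gr(x)+\delta\one\geq R\one$, there is nothing to check. Otherwise $x\in X^\circ$, and the expansion of $x$ in the basis $Y$ involves no element of grade~$R\one$. This expansion is then also the expansion of $x$ in the basis~$Y'$, and it satisfies the required inequalities. The other direction is symmetric.
\end{proof}

The second lemma is the triangularity argument of~\cite{Bjerkevik}. It is used only for the upper bound.

\begin{lem}\label{lem:triangular}
Let $X$ and $Y$ be finite graded sets, let $A\colon\field X\to\field Y$ be an isomorphism, and let $S\subseteq X$ and $T\subseteq Y$. Assume that $\Sigma(\gr(s'))<\Sigma(\gr(s))$ whenever $s,s'\in S$ and $(A^{-1})_{s',y}\,A_{y,s}\neq0$ for some $y\in Y\setminus T$. Then $|S|\leq|T|$.
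\end{lem}

\begin{proof}
In terms of submatrices, we have
\[
(A^{-1})_{S,T}\,A_{T,S}=\id-(A^{-1})_{S,Y\setminus T}\,A_{Y\setminus T,S}.
\]
The right-hand side is unitriangular once $S$ is ordered by $\Sigma\circ\gr$. It has rank $|S|$, while the left-hand side has rank at most~$|T|$.
\end{proof}

\section{Step 1: an approximate involution in the plane}\label{sec:plane}
This section contains the two-parameter construction on which the induction rests.

\begin{prop}\label{prop:plane}
Let $0<a<K$ and $0<b<L$ be real numbers with $a/K+b/L>1$. There exist a periodic set $E$ in $\R^2$ and endomorphisms $D,U,V$ of $\field E$ such that:
\begin{enumerate}
\item $E$ has a single period $(\xi,-\eta)$, with $\xi,\eta>0$, and its motif has exactly one more even element than odd elements;
\item $D$ is odd and has shift $(a/2,b/2)$;
\item $U$ and $V$ are even and have shifts $(a-K,b)$ and $(a,b-L)$ respectively;
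\item $D^2=\id-U-V$.
\end{enumerate}
\end{prop}

The statement is invariant under rescaling each axis by a positive factor. So we assume throughout the section that
\[
K=L\qquad\text{and}\qquad a+b=L+2.
\]
We fix an integer $r>L$ and consider the \emph{window}
\[
\Omega=(a-L,a]\times(b-L,b].
\]
Every $w\in\Omega$ satisfies $\|w\|<r$ and $\Sigma(w)>-r$. In Section~\ref{sec:infinite} we define two matrices that are inverse to each other within the window, one of which has infinite columns. In Section~\ref{sec:truncation} we truncate these columns.

\subsection{A pair of infinite matrices}\label{sec:infinite}
Let $S$ consist of elements $v_{i,j}$ and $o_k$, and let $T$ consist of elements $e_{i,j}$, where $0\leq i\leq r$ and $j,k\in\Z$. Their grades are
\[
\gr(v_{i,j})=(i+j,\,-j),\qquad\gr(o_k)=(kr,\,-kr),\qquad\gr(e_{i,j})=(i+j+1,\,-j).
\]
For fixed $i$, one can think of the $v_{i,j}$ and $e_{i,j}$ as the vertices and edges of an infinite path. The $o_k$ are additional vertices, attached to every $r$-th edge. Define $P\colon\field T\to\field S$ by
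\[
Pe_{i,j}=
\begin{cases}
v_{i,j+1}-v_{i,j}+\binom{k}{i}\,o_k&\text{if } j=kr,\\[2pt]
v_{i,j+1}-v_{i,j}&\text{if } r\nmid j.
\end{cases}
\]
Here $\binom ki=k(k-1)\cdots(k-i+1)/i!$ is an integer for every $k\in\Z$, and we take its image in~$\field$. The map $P$ has shift~$0$.

Each row of $P$ has finitely many non-zero entries, so $P$ can be applied to infinite linear combinations. Put $z_i=\sum_{j\in\Z}e_{i,j}$ for $0\leq i\leq r$, and $z_{r+1}=0$. For $0\leq i\leq r$, telescoping gives
\begin{equation}\label{eq:telescope}
Pz_i=\sum_{l\in\Z}\binom li o_l,\qquad
P\Big(\sum_{j'<j}e_{i,j'}\Big)=v_{i,j}+\sum_{l\,:\,lr<j}\binom li o_l.
\end{equation}
Define a matrix $\widetilde Q$, with rows indexed by $T$ and columns indexed by $S$, by
\[
\widetilde Qo_k=z_0,\qquad
\widetilde Qv_{i,j}=\sum_{j'<j}e_{i,j'}+z_{i+1}-\binom{\lceil j/r\rceil}{i+1}z_0.
\]
The coordinate sums of the grades of $v_{i,j}$, $o_k$ and $e_{i,j}$ are $i$, $0$ and $i+1$. Hence
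\begin{equation}\label{eq:raise}
\widetilde Q_{t,s}\neq0\quad\Longrightarrow\quad\Sigma\big(\gr(t)-\gr(s)\big)\leq2.
\end{equation}

\begin{lem}\label{lem:QP}
We have $\widetilde QP=\id$.
\end{lem}

\begin{proof}
If $r\nmid j$, then $\lceil(j+1)/r\rceil=\lceil j/r\rceil$, so $\widetilde QPe_{i,j}=\widetilde Qv_{i,j+1}-\widetilde Qv_{i,j}=e_{i,j}$. If $j=kr$, then by Pascal's rule
\[
\widetilde QPe_{i,j}=e_{i,j}+\left[-\binom{k+1}{i+1}+\binom{k}{i+1}+\binom ki\right]z_0=e_{i,j}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:PQ}
If $s,s'\in S$ and $\gr(s')-\gr(s)\in\Omega$, then $(P\widetilde Q-\id)_{s',s}=0$.
\end{lem}

\begin{proof}
By~\eqref{eq:telescope} we have $P\widetilde Qo_k=\sum_lo_l$. For $l\neq k$, the vector $\gr(o_l)-\gr(o_k)$ has norm at least~$r$, so it lies outside~$\Omega$. This settles the case $s=o_k$.

Let $s=v_{i,j}$ and $k=\lceil j/r\rceil$, so that $(k-1)r<j\leq kr$. By~\eqref{eq:telescope}, the difference $P\widetilde Qs-s$ involves only the elements~$o_l$. Suppose that $\gr(o_l)-\gr(s)\in\Omega$. This vector has coordinate sum $-i$, so $i<r$. Its second coordinate is $j-lr$, so $|j-lr|<r$ and $l\in\{k-1,k\}$. Since $i<r$, the coefficient of $o_l$ in $P\widetilde Qs$ is
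\[
\binom{k}{i+1}-\binom{k}{i+1}\ \text{ if } l=k,\qquad
\binom{k-1}{i}+\binom{k-1}{i+1}-\binom{k}{i+1}\ \text{ if } l=k-1.
\]
Both expressions vanish.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:plane}}\label{sec:truncation}
Let $Q$ be obtained from $\widetilde Q$ by keeping the entries $\widetilde Q_{t,s}$ with $\gr(t)-\gr(s)\leq(a,b)$, and replacing all others by zero. Only finitely many elements of $T$ have grade below any given point. So $Q$ is a linear map $\field S\to\field T$, and it has shift $(a,b)$.

\begin{lem}\label{lem:window}
The entries of $PQ-\id$ and of $QP-\id$ vanish at every position $(e',e)$ such that $\gr(e')-\gr(e)\in\Omega$.
\end{lem}

\begin{proof}
We first observe that, for $u\in\R^2$ and $w\in\Omega$,
\begin{equation}\label{eq:key}
u\geq w\ \text{ and }\ \Sigma(u)\leq2\quad\Longrightarrow\quad u\leq(a,b).
\end{equation}
Indeed, $u_1\leq2-w_2<2+L-b=a$, and likewise $u_2<b$.

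Let $s,s'\in S$ with $w=\gr(s')-\gr(s)\in\Omega$, and suppose that $P_{s',t}\widetilde Q_{t,s}\neq0$. As $P$ has shift~$0$, the vector $u=\gr(t)-\gr(s)$ satisfies $u\geq w$. By~\eqref{eq:raise} and~\eqref{eq:key}, the entry $\widetilde Q_{t,s}$ is kept in~$Q$. Hence $(PQ)_{s',s}=(P\widetilde Q)_{s',s}$, and Lemma~\ref{lem:PQ} applies.

Similarly, let $t,t'\in T$ with $w=\gr(t')-\gr(t)\in\Omega$, and suppose that $\widetilde Q_{t',s}P_{s,t}\neq0$. Then $u=\gr(t')-\gr(s)\geq w$, so the entry $\widetilde Q_{t',s}$ is kept. Hence $(QP)_{t',t}=(\widetilde QP)_{t',t}$, and Lemma~\ref{lem:QP} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $E_0=S$ and $E_1=T$, and let $D$ act as $Q$ on $\field S$ and as $P$ on $\field T$. The translation $j\mapsto j+r$, $k\mapsto k+1$ makes $E$ periodic with period $(r,-r)$. Its motif has $r(r+1)+1$ even elements and $r(r+1)$ odd elements.

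The even map $\id-D^2$ has shift $(a,b)$. By Lemma~\ref{lem:window}, at each of its non-zero entries the difference $u$ of the grades satisfies $u_1\leq a-L$ or $u_2\leq b-L$. Let $U$ collect the entries with $u_1\leq a-L$, and let $V$ collect the remaining ones. This gives~(3) and~(4).

Finally, subtract $(a/2,b/2)$ from the grades of all odd elements. This does not affect the periodicity or the shifts of even maps, and afterwards both $P$ and $Q$ have shift $(a/2,b/2)$.
\end{proof}

\section{Step 2: from $2m$ to $2m+2$ parameters}\label{sec:induction}
We now prove Theorem~\ref{thm:layered}. The induction step is the following.

\begin{prop}\label{prop:step}
Suppose that some layered set $J$ of excess $1$ in $\R^{2m}$ carries a $\gamma$-involution~$G$. Let $0<\delta<\min(1,\gamma)$ satisfy $1/\delta<1+1/\gamma$. Then some layered set of excess $1$ in $\R^{2m+2}$ carries a $\delta$-involution.
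\end{prop}

Since $\delta+\delta/\gamma>1$, we can apply Proposition~\ref{prop:plane} with $a=b=2\delta$, $K=2$ and $L=2\gamma$. We fix the resulting set $E$ and maps $D,U,V$, whose respective shifts are
\[
(\delta,\delta),\qquad(2\delta-2,\,2\delta),\qquad(2\delta,\,2\delta-2\gamma).
\]
We remove the error $U$ in Section~\ref{sec:doubling}, and the error $V$ in Section~\ref{sec:tensor}.

\subsection{Doubling the first axis}\label{sec:doubling}
Let $\widehat E=E\sqcup E'$, where $E'$ is a copy of $E$ with parities reversed. We grade $\widehat E$ in $\R^3$ as follows. If $e\in E$ has grade $(x,y)$ in the plane, then $e$ receives the grade $(x,x,y)$, and its copy in $E'$ receives the grade
\[
(x,x,y)+\omega,\qquad\text{where }\omega=(\delta,\,\delta-2,\,\delta).
\]

\begin{lem}\label{lem:doubling}
There is an odd endomorphism $\widehat D$ of $\field\widehat E$, of shift~$\delta$, such that the map $W=\id-\widehat D^2$ has shift $(2\delta,\,2\delta,\,2\delta-2\gamma)$.
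\end{lem}

\begin{proof}
With respect to $\field\widehat E=\field E\oplus\field E'$, put
\[
\widehat D=\begin{pmatrix}D&U\\ \id&-D\end{pmatrix}.
\]
This map is odd. Its diagonal blocks have shift $\delta$, and its lower left block has shift $\omega\leq\delta\one$. Its upper right block has shift
\[
(2\delta-2,\,2\delta-2,\,2\delta)-\omega=(\delta-2,\,\delta,\,\delta)\leq\delta\one.
\]
From $D^2=\id-U-V$ we get
\[
W=\begin{pmatrix}V&UD-DU\\0&V\end{pmatrix},
\]
whose diagonal blocks have the required shift. As $D$ commutes with $U+V=\id-D^2$, we have $UD-DU=DV-VD$. In the plane, the left-hand side has shift $(3\delta-2,\,3\delta)$ and the right-hand side has shift $(3\delta,\,3\delta-2\gamma)$. Both sides therefore have shift $(3\delta-2,\,3\delta-2\gamma)$. So the upper right block of $W$ has shift
\[
(3\delta-2,\,3\delta-2,\,3\delta-2\gamma)-\omega=(2\delta-2,\,2\delta,\,2\delta-2\gamma).\qedhere
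\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:tensor}
Consider the set $J\times\widehat E$, in which the parity of a pair is the sum of the two parities. If $f\in J$ has parity $\epsilon\in\{0,1\}$ and $e\in\widehat E$ has grade $(x',x'',y)$, put
\begin{equation}\label{eq:grade}
\gr(f,e)=\Big(\gr(f)+\big(y+\epsilon(\delta-\gamma)\big)\one,\ \ x'+\epsilon\delta,\ \ x''+\epsilon\delta\Big)\in\R^{2m}\times\R\times\R.
\end{equation}
Proposition~\ref{prop:step} follows from the next two lemmas.

\begin{lem}\label{lem:product-layered}
The set $J\times\widehat E$ is layered, of excess~$1$.
\end{lem}

\begin{proof}
Its motif is the product of the motifs of $J$ and~$\widehat E$. Its periods are the vectors $(\tau_i,0,0)$, where the $\tau_i$ are the periods of~$J$, together with $(-\eta\one,\xi,\xi)$. They are linearly independent and lie in $\Delta_{m+1}$. Let $\lambda$ be a linear form with positive coefficients that vanishes on the~$\tau_i$. Then
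\[
(q,x',x'')\longmapsto\lambda(q)+\frac{\eta\,\lambda(\one)}{2\xi}\,(x'+x'')
\]
has positive coefficients and vanishes on all the new periods.

By~\eqref{eq:grade}, the first $m$ heights of $\gr(f,e)$ are those of $\gr(f)$. The last height is $0$ if $e\in E$ and $2$ if $e\in E'$. So the set is layered, and $(f,e)$ is flat exactly when $f$ is flat and $e\in E$. Counts with signs given by parity are multiplicative, so the excess is~$1$ by Proposition~\ref{prop:plane}(1).
\end{proof}

\begin{lem}\label{lem:product-involution}
The set $J\times\widehat E$ carries a $\delta$-involution.
\end{lem}

\begin{proof}
Write $G=G_0+G_1$, where $G_0$ vanishes on odd elements and $G_1$ on even elements. Then $G_0^2=G_1^2=0$ and $G_0G_1+G_1G_0=\id$. Let $\sigma$ act on $\field\widehat E$ as $+1$ on even elements and as $-1$ on odd elements. Define an odd endomorphism of $\field J\otimes\field\widehat E$ by
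\[
H=\id\otimes\widehat D+G_0\otimes\sigma+G_1\otimes\sigma W.
\]
The map $\sigma$ anticommutes with $\widehat D$, and $W=\id-\widehat D^2$ commutes with both. So the first summand of $H$ anticommutes with the other two, and
\[
H^2=\id\otimes\widehat D^2+(G_0G_1+G_1G_0)\otimes W=\id.
\]

It remains to check that each summand has shift $\delta$ for the grading~\eqref{eq:grade}. The first summand leaves $f$ unchanged, so it has shift $\delta$ by Lemma~\ref{lem:doubling}. The second leaves $e$ unchanged and takes $\epsilon$ from $0$ to~$1$. It raises each of the first $2m$ coordinates by at most $\gamma+(\delta-\gamma)=\delta$, and the last two by~$\delta$. The third takes $\epsilon$ from $1$ to~$0$. By Lemma~\ref{lem:doubling}, it raises each of the first $2m$ coordinates by at most
\[
\gamma+(2\delta-2\gamma)-(\delta-\gamma)=\delta,
\]
and each of the last two by at most $2\delta-\delta=\delta$.
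\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
A $\delta$-involution is also a $\delta'$-involution for all $\delta'\geq\delta$. So the case $m=1$ is Example~\ref{ex:base}, and to pass from $m$ to $m+1$ it is enough to treat $1/(m+1)<\delta<1/m$. For such $\delta$ we have $0<1/\delta-1<m$, so we can choose $\gamma$ with $1/\delta-1<1/\gamma<m$. The induction hypothesis provides a $\gamma$-involution on a layered set of excess $1$ in $\R^{2m}$. As $\delta<1/m\leq\min(1,\gamma)$, Proposition~\ref{prop:step} applies.
\end{proof}

\section{Step 3: finitely generated modules}\label{sec:finite}
We now deduce the lower bounds stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Appending a zero coordinate to all grades and to $C$ turns an example in $\R^{2m}$ into one in $\R^{2m+1}$. So let $n=2m$. Let $E=B\times\Z^d$ be given by Theorem~\ref{thm:layered}, and let $t$ be the number of odd flat elements in its motif. For an integer $k\geq1$, let $C\subset\Delta_m$ be the convex hull of the grades of the even flat elements $(b,\nu)$ with $\nu\in\{0,\ldots,k-1\}^d$. At least $(t+1)k^d$ even elements have their grade in~$C$.

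Consider an odd element $(b,\nu)$ with grade in $C^{<1}$. This grade is at distance less than $1$ from $\Delta_m$, so the element is flat. Evaluating linear forms dual to the periods shows that $\nu\in[-k_0,k+k_0]^d$, for an integer $k_0$ that depends only on~$E$. Hence at most $t(k+2k_0+1)^d$ odd elements have their grade in $C^{<1}$. Fix $k$ so large that
\[
t(k+2k_0+1)^d<(t+1)k^d.
\]

Let $\lambda$ be a linear form with positive coefficients that vanishes on the periods. It takes finitely many values on the grades of~$E$, and each of its level sets meets each region $\{\mu\leq\rho\}$ in a bounded set. Since the periods are linearly independent, only finitely many elements have their grade in such a region. We can therefore apply Lemma~\ref{lem:finite} to $E_0$ and $E_1$, with $\rho$ so large that $C^{<1}\subseteq\{\mu\leq\rho\}$. This gives $\delta$-interleaved finitely generated free modules $M$ and $N$ with $\beta_M(C)>\beta_N(C^{<1})$.

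Any bijection between their generators sends some generator in $C$ outside $C^{<1}$, so $d_B(M,N)\geq1$. Thus $c_n\delta\geq1$ for every $\delta>1/m$, which gives $c_n\geq m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
A free module has Betti numbers only in homological degree~$0$, where they are the grades of its generators. On free modules, the signed bottleneck dissimilarity is therefore~$d_B$. This proves~(1).

For~(2), let $\delta>1/n$, and let $F(X)$ and $F(Y)$ be given by Theorem~\ref{thm:lower} in $\R^{2n}$. Write the grades as pairs $(p,q)\in\R^n\times\R^n$. After translating all grades by a common vector, we may assume that $q\geq p+3\one$ for each of them. Let $M$ be the direct sum, over the elements of~$X$, of the hook modules with supports $p^+\setminus q^+$, and define $N$ from $Y$ in the same way. The module $M$ is the cokernel of the identity matrix, seen as a morphism from the free module on $X$ with grades $q$ to the free module on $X$ with grades~$p$. The same holds for~$N$. The interleaving matrices have shift $\delta$ for both gradings, so they induce a $\delta$-interleaving between $M$ and~$N$.

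Let $\varepsilon<1$. Each of these hook modules has a non-zero structure map from $p$ to $p+2\varepsilon\one$. So none of them is $\varepsilon$-interleaved with zero, and an $\varepsilon$-interleaving between two of them, with corners $(p,q)$ and $(p',q')$, consists of non-zero morphisms. The generator of the first then has a non-zero image, which gives $p'\leq p+\varepsilon\one$. This image must vanish at $q+\varepsilon\one$, which gives $q'\leq q+\varepsilon\one$. By symmetry, $\|(p,q)-(p',q')\|\leq\varepsilon$. An $\varepsilon$-matching between the summands of $M$ and $N$ would thus contradict $d_B(F(X),F(Y))\geq1$. Hence $d_B(M,N)\geq1$, and $c\,\delta\geq1$.
\end{proof}

\section{Stability in convex regions}\label{sec:upper}
To prove Theorem~\ref{thm:upper}, we show that leaving a convex set by more than $n\delta/2$ and returning to it always decreases the sum of the coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
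Optimality for even $n$ follows from Theorem~\ref{thm:lower}. If $\delta=0$, then $M\cong N$ and the inequality is clear. Otherwise we rescale so that $\delta=1$. Write $M=F(X)$ and $N=F(Y)$, let $A\colon\field X\to\field Y$ be the interleaving isomorphism, and put $c=n/2\geq1$. Let $S\subseteq X$ and $T\subseteq Y$ be the sets of elements with grades in $C$ and $C^{\leq c}$ respectively. We verify the hypothesis of Lemma~\ref{lem:triangular}.

Let $s,s'\in S$ and $y\in Y\setminus T$ with $(A^{-1})_{s',y}\,A_{y,s}\neq0$. The vectors
\[
u=\gr(s)+\one-\gr(y)\qquad\text{and}\qquad v=\gr(y)+\one-\gr(s')
\]
are non-negative. The segment from $\gr(s)$ to $\gr(s')$ lies in~$C$, so it is disjoint from the closed ball of radius $c$ around~$\gr(y)$. Separating these two compact convex sets, we obtain a linear form $\ell$ whose coefficients have absolute values summing to~$1$, and such that
\[
\ell\big(\gr(y)-\gr(s)\big)>c\qquad\text{and}\qquad\ell\big(\gr(y)-\gr(s')\big)>c.
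\]
Let $\alpha_+$ be the sum of the positive coefficients of $\ell$, and let $\alpha_-=1-\alpha_+$. Then $\ell(\one)=1-2\alpha_-=2\alpha_+-1$, and the two inequalities give
\[
c<\ell(\one-u)\leq1+\alpha_-\big(\Sigma(u)-2\big),\qquad
c<\ell(v-\one)\leq1+\alpha_+\big(\Sigma(v)-2\big).
\]
Since $c\geq1$, both $\alpha_+$ and $\alpha_-$ are positive. As $1/\alpha_++1/\alpha_-\geq4$, we get
\[
\Sigma(u)+\Sigma(v)>4+(c-1)\Big(\frac1{\alpha_+}+\frac1{\alpha_-}\Big)\geq4c=2n.
\]
Therefore $\Sigma(\gr(s'))-\Sigma(\gr(s))=2n-\Sigma(u)-\Sigma(v)<0$, and Lemma~\ref{lem:triangular} yields $|S|\leq|T|$.
\end{proof}

\end{document}
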